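# Feller's boundary conditions from a single excursion identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yano proved that the generator of any extension of a minimal diffusion on an interval is given by Feller's boundary conditions, with coefficients read off from the excursion measures. We give a short proof. For every function $f$ in the maximal domain, the error in Dynkin's formula at an endpoint is a positive constant times Feller's boundary functional of $f$. This gives both inclusions between the domains at once. No eigenfunctions or Wronskians are needed, and the same computation covers regular, exit and inaccessible endpoints.

## 1. Introduction

### Known results

Feller [5, 6] found the boundary conditions under which $\mathcal L=D_mD_s$ generates a Markov semigroup. Itô and McKean [10] constructed the corresponding processes for Brownian motion on a half-line. Itô [8] and Rogers [14] treated one boundary point by excursion theory, and Fukushima [7] treated diffusion extensions, which do not jump in from the boundary. For Brownian motion on intervals and graphs, see [3, 12, 16].

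Yano [17] allows an arbitrary scale and speed and two endpoints. At each endpoint there may be killing, reflection, stagnancy and jumps, possibly at infinite rate. He identifies Feller's coefficients with the excursion data of the process. His main theorem is [17, Theorem 2.11], restated as Theorem 1 below. (Statements and numbering refer to the arXiv version.)

I know of no proof in this generality other than his, which occupies Sections 3–5 of [17]. It quotes the boundary behaviour of the minimal resolvent $R^0_r$ and of the monotone solutions $u_r,v_r$ of $\mathcal Lu=ru$. It then has four steps:

1. a two-point resolvent formula, obtained by splitting a Poisson point process;
2. boundary limits of Wronskians, and a formula for $R^0_r\mathcal Lf$;
3. separate evaluations of the boundary functional $\Phi_a$ on $u_r$, $v_r$ and $R^0_rg$;
4. the positivity of a determinant, deduced from non-degeneracy conditions on the coefficients.

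### What is new

We replace these steps by one identity. It holds for every $f$ with $f$ and $\mathcal Lf$ bounded and continuous, whether or not $f$ satisfies a boundary condition:
$$
f(a)-E_a\Big[\int_0^{T_b}e^{-rt}(r-\mathcal L)f(X_t)\,dt+e^{-rT_b}f(b)\Big]=\kappa_a\Phi_a(f),\qquad 0<\kappa_a<\infty .
$$
The proof of the theorem, including this identity, is Section 3. It uses no result of [17]. Its inputs are the textbook facts listed in Section 2, on which [17] also relies.

Section 4 obtains Yano's companion theorems for inaccessible endpoints from the same identity, and corrects two points in their statements.

Several ingredients are borrowed. Formula (6) below is the one-point resolvent formula of Itô and Rogers; we include its short proof. Restarting an excursion at $T_x$ and letting $x\downarrow a$ is a device used in [17, Lemmas 5.1 and 5.3]. The discounting step in Lemma 1 is standard for martingale problems [4, Chapter 4]. The view of a boundary operator as the coefficient of a local time is familiar from [15]. The simplification comes from applying the one-point formula to a function built from an arbitrary $f$, chosen so that each term of $\Phi_a(f)$ appears directly.

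## 2. Setting and statement

Let $-\infty\le a<b\le\infty$, and let $I=[a,b]$ or $[a,b)$. Let $X$ be a standard process on $I$ with an isolated cemetery $\Delta$. Functions on $I$ are extended by $0$ at $\Delta$, and $e^{-\infty}=0$. Put
$$
T_y=\inf\{t>0:X_t=y\},\qquad T=\inf\{t>0:X_t\notin(a,b)\}.
$$
If $b\notin I$, then $T_b=\infty$ and values at $b$ are omitted throughout.

### The diffusion

Let $s,m$ be continuous and strictly increasing on $(a,b)$, and write $s(x,y)=s(y)-s(x)$. We assume that $X$ is an *extension* of the minimal diffusion with scale $s$ and speed $m$. This means that under $P_x$, $a<x<b$, the process $X_{t\wedge T}$ is the diffusion stopped on reaching $\{a,b\}$. Its law is written $P^{\rm stop}_x$ in [17].

In particular $X_{t\wedge T}$ is continuous. Thus, as in the excursion decomposition and first-passage formulas of [17], a path that tends to an endpoint in finite time does arrive there.

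For $a<c<x<d<b$, $\tau=T_c\wedge T_d$ and bounded Borel $k$, scale and speed have the following basic properties [13, VII.3]:
$$
P_x(X_\tau=d)=\frac{s(c,x)}{s(c,d)},\qquad 
E_x\int_0^\tau k(X_t)\,dt=\int_c^d\frac{s(c,x\wedge y)\,s(x\vee y,d)}{s(c,d)}\,k(y)\,dm(y). \tag{1}
$$

The endpoint $a$ is *accessible* if $\int_a^d s(a,y)\,dm(y)<\infty$, and *enterable* if $\int_a^d s(y,d)\,dm(y)<\infty$. It is a *regular*, *exit*, *entrance* or *natural* boundary according as both, only the first, only the second, or neither of these holds. It is *regular for itself* if $P_a(T_a=0)=1$.

By the Markov property at rational times, paths are almost surely continuous on every open time interval spent in $(a,b)$. With right-continuity this gives:

**(P)** A path or excursion that starts at $a$ and has $T_a>0$ leaves $a$ continuously. So $T_x<T$ for $x$ near $a$, and $T_x\to0$ as $x\downarrow a$.

We write $\mathcal Lf=k$ if $df=(D_sf)\,ds$ and $d(D_sf)=k\,dm$ on $(a,b)$. Let $C_b=C_b(I)$ and
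$$
\mathbb D=\{f\in C_b:\ \mathcal Lf\text{ exists on }(a,b)\text{ and extends to an element of }C_b\}.
$$

### Excursions

Suppose $a$ is regular for itself. Let $Y$ be $X$ with $b$ made into a trap. Let $L$, $n$ and $p_3$ be the local time, excursion measure and stagnancy rate of $Y$ at $a$. Holding points and traps are allowed, and excursions that never return are included. We use two facts from general excursion theory ([9], [2, Chapter III], [1, Chapter IV]).

**(E1)** We have $1_{\{Y_t=a\}}dt=p_3\,dL_t$. If $w_\gamma$ is the excursion beginning at time $\gamma$, then for $r>0$ and $F\ge0$ the compensation formula gives
$$
E_a\sum_\gamma e^{-r\gamma}F(w_\gamma)=\kappa_a\,n[F],\qquad \kappa_a=E_a\int_0^\infty e^{-rt}\,dL_t .
$$

**(E2)** Under $n$, the excursion $w$ is strong Markov and evolves like $Y$ stopped at $a$. We use this at time $0$ on $\{w_0\ne a\}$, and at $T_x$ on $\{T_x<T_a\}$.

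### The boundary functionals

Put $p_1=n(w_0=\Delta)$, let $p_4$ be the measure $n(w_0\in\cdot)$ on $I\setminus\{a\}$, and let $\nu=n(\,\cdot\,;w_0=a)$. Define $p_2$ by
$$
\nu(T_x<T_a)=\frac{p_2}{s(a,x)},\qquad a<x<b. \tag{2}
$$
These are the coefficients in Yano's decomposition
$$
n=p_1\delta_\Delta+p_2\,n_{\rm refl}+\int p_4(dx)\,P^{\rm stop}_x,
$$
since he normalizes the reflecting excursion measure by $n_{\rm refl}(T_x<\infty)=1/s(a,x)$. Define $q_1,\dots,q_4$ and $\kappa_b$ symmetrically at $b$, and set
$$
\begin{aligned}
\Phi_a(f)&=p_1f(a)-p_2D_sf(a)+p_3\mathcal Lf(a)-\int (f-f(a))\,dp_4,\\
\Phi_b(f)&=q_1f(b)+q_2D_sf(b)+q_3\mathcal Lf(b)-\int (f-f(b))\,dq_4 .
\end{aligned}
$$
Here $D_sf(a)=\lim_{x\downarrow a}(f(x)-f(a))/s(a,x)$, and this term is omitted when $p_2=0$. The same convention applies at $b$.

These definitions presuppose some classical facts: accessible endpoints are regular for themselves, a constant $p_2$ satisfying (2) exists, and $p_2=0$ unless $a$ is a regular boundary. They are part of the set-up in [17]. For completeness we verify them in the Appendix.

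### The theorem

Let $R_rg(x)=E_x\int_0^\infty e^{-rt}g(X_t)\,dt$. The resolvent equation reads
$$
R_rg=R_q\big(g+(q-r)R_rg\big),\qquad q,r>0. \tag{3}
$$
The *$C_b$-generator* is defined by $D(\mathcal G)=R_r(C_b)$ and $\mathcal GR_rg=rR_rg-g$.

**Theorem 1 (Yano).** *Let $I=[a,b]$ with both endpoints accessible. Then*
$$
D(\mathcal G)=\{f\in\mathbb D:\ \Phi_a(f)=\Phi_b(f)=0\},
$$
*and $\mathcal Gf=\mathcal Lf$ on $[a,b]$ for every $f\in D(\mathcal G)$.*

## 3. The proof

Fix $r>0$ and write $R=R_r$. For $f\in\mathbb D$, define the bounded process
$$
M_t=\int_0^t e^{-ru}(r-\mathcal L)f(X_u)\,du+e^{-rt}f(X_t),\qquad 0\le t\le\infty .
$$
Neither of the two lemmas assumes that the endpoints are accessible. The first is Dynkin's formula in the interior.

**Lemma 1.**

(a) *If $g\in C_b$, then $\mathcal LRg=rRg-g$ on $(a,b)$, and $Rg$ is continuous at each accessible endpoint.*

(b) *If $f\in\mathbb D$, then $E_xM_T=f(x)$ for $a<x<b$.*

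*Proof.* Let $f,k$ be bounded Borel functions, and put $N_t=f(X_t)-\int_0^tk(X_u)\,du$. By (1), $x\mapsto E_xf(X_\tau)$ is the affine function of $s(x)$ that agrees with $f$ at $c$ and $d$. The last integral in (1) vanishes at $c$ and $d$, and equals
$$
\text{const}\cdot s(c,x)-\int_c^xds(z)\int_c^zk\,dm.
$$
The solutions of $\mathcal Lu=0$ are the affine functions of $s$. Hence
$$
\mathcal Lf=k\text{ on }(a,b)\iff E_xN_\tau=f(x)\text{ for all }a<c<x<d<b. \tag{4}
$$

(a) Let $f=Rg$. By (3) and the strong Markov property,
$$
f(x)=E_x\Big[\int_0^\tau e^{-qt}\big(g+(q-r)f\big)(X_t)\,dt+e^{-q\tau}f(X_\tau)\Big].
$$
Since $E_x\tau<\infty$, we may let $q\downarrow0$. Then (4) gives $\mathcal Lf=rf-g$.

The strong Markov property at $T_y$ gives
$$
|Rg(x)-Rg(y)|\le \frac{2\|g\|}{r}\,E_x[1-e^{-rT_y}],\qquad x,y\in I. \tag{5}
$$
If $a$ is accessible, letting $c\downarrow a$ in (1) yields
$$
E_x[1-e^{-rT_a}]\le P_x(T_d<T_a)+rE_x[T_a\wedge T_d]\le\frac{s(a,x)}{s(a,d)}+r\int_a^d s(a,x\wedge y)\,dm(y).
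$$
This tends to $0$ as $x\downarrow a$, by dominated convergence. So $Rg$ is continuous at $a$. The endpoint $b$ is symmetric.

(b) Take $k=\mathcal Lf$. By (4) and the Markov property, $N_{t\wedge\tau}=E_x[N_\tau\mid\mathcal F_t]$, which has mean $f(x)$. Fubini's theorem gives $M_\tau=\int_0^\infty re^{-rt}N_{t\wedge\tau}\,dt$, so $E_xM_\tau=f(x)$.

As $c\downarrow a$ and $d\uparrow b$, continuity of $X_{t\wedge T}$ gives $\tau\uparrow T$ and $M_\tau\to M_T$. Bounded convergence finishes the proof. ∎

The second lemma is the identity from the introduction.

**Lemma 2.** *Suppose $a$ is regular for itself. Then $0<\kappa_a<\infty$. For every $f\in\mathbb D$, all terms of $\Phi_a(f)$ exist and are finite, and*
$$
E_aM_{T_b}=f(a)-\kappa_a\Phi_a(f).
$$

*Proof.* Let $k$ be a bounded Borel function on $I\cup\{\Delta\}$, not necessarily zero at $\Delta$. For a path $w$, put
$$
F(w)=\int_0^{T_a(w)}e^{-rt}k(w_t)\,dt.
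$$
Split the time axis into $\{t:Y_t=a\}$ and the excursion intervals. For $k\ge0$, (E1) gives
$$
E_a\int_0^\infty e^{-rt}k(Y_t)\,dt=\kappa_a\big(p_3k(a)+n[F]\big). \tag{6}
$$
Taking $k\equiv r$ gives $1=\kappa_a\big(rp_3+n[1-e^{-rT_a}]\big)$. Hence $0<\kappa_a<\infty$ and $n[1-e^{-rT_a}]<\infty$. Consequently, for every bounded $k$, the functional $F$ is $n$-integrable and (6) holds.

Now choose
$$
k(x)=(r-\mathcal L)f(x)-rf(a)\quad(x\ne b),\qquad k(b)=rf(b)-rf(a).
$$
In particular $k(a)=-\mathcal Lf(a)$ and $k(\Delta)=-rf(a)$. For paths starting in $[a,b)$ and all $t\le\infty$,
$$
\int_0^te^{-ru}k(Y_u)\,du+e^{-rt}\big(f(Y_t)-f(a)\big)=M_{t\wedge T_b}-f(a). \tag{7}
$$
Indeed, this is immediate for $t\le T_b$, and both sides are constant afterwards.

At $t=T_a(Y)$ the second term on the left vanishes. So $F(Y)=M_T-f(a)$ for paths starting in $(a,b)$, and Lemma 1(b) gives
$$
E_xF(Y)=f(x)-f(a). \tag{8}
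$$
This also holds at the traps $x=b$ and $x=\Delta$, where $F(Y)=k(x)/r$.

We can now read off $n[F]$. For excursions that start with a jump, (E2) and (8) give
$$
n[F;\,w_0\ne a]=-p_1f(a)+\int(f-f(a))\,dp_4 .
$$
The integral converges absolutely because $n[|F|]<\infty$.

For the other excursions, let $\theta$ denote the time shift. By (P), $1_{\{T_x<T_a\}}F\circ\theta_{T_x}\to F$ $\nu$-a.e. as $x\downarrow a$. These functionals are dominated by $\|k\|(1-e^{-rT_a})/r$. Thus (E2), (2) and (8) give
$$
\nu[F]=\lim_{x\downarrow a}\nu\big[F\circ\theta_{T_x};\,T_x<T_a\big]
=\lim_{x\downarrow a}p_2\,\frac{f(x)-f(a)}{s(a,x)}=p_2D_sf(a).
$$
In particular, $D_sf(a)$ exists and is finite if $p_2>0$.

Adding the terms gives $p_3k(a)+n[F]=-\Phi_a(f)$. By (7) with $t=\infty$, the left side of (6) is $E_aM_{T_b}-f(a)$. ∎

**Proof of Theorem 1.** For $f\in\mathbb D$, put $h=f-R(r-\mathcal L)f$. At any stopping time $S$, the strong Markov property gives
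$$
f(x)-E_xM_S=h(x)-E_x[e^{-rS}h(X_S)].
$$
Therefore Lemma 1(b) says that
$$
h(x)=E_x[e^{-rT}h(X_T)],\qquad a<x<b, \tag{9}
$$
and Lemma 2, applied at both endpoints, says that
$$
h(a)-E_a[e^{-rT_b}]\,h(b)=\kappa_a\Phi_a(f),\qquad h(b)-E_b[e^{-rT_a}]\,h(a)=\kappa_b\Phi_b(f). \tag{10}
$$
Both expectations in (10) are less than $1$, by right-continuity of the paths. Hence
$$
\Phi_a(f)=\Phi_b(f)=0\iff h(a)=h(b)=0\iff h\equiv0 .
$$

If $f\in\mathbb D$ satisfies the boundary conditions, it follows that $f=R(r-\mathcal L)f\in D(\mathcal G)$.

Conversely, let $f=Rg$ with $g\in C_b$. Lemma 1(a) gives $f\in\mathbb D$ and $(r-\mathcal L)f=g$. So $\mathcal Gf=\mathcal Lf$ and $h\equiv0$, and the boundary conditions hold. ∎

**Remarks.** The theorem shows that the coefficients determine $R_r$ on $C_b$ for every $r$. Hence they determine the law of the extension.

Yano's two-point resolvent formula [17, Theorem 2.2] was not needed. For $a$ regular for itself, it is the case of (6) in which $k=g$ off $b$ and $k(b)=rRg(b)$.

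## 4. Inaccessible endpoints

If $I$ contains an inaccessible endpoint, $R_r(C_b)$ need not lie in $C_b$. For example, take reflecting Brownian motion on $[0,\infty)$, and add $\infty$ as a holding point at which the process is killed at rate $1$. Then $R_r1=1/r$ on $[0,\infty)$, while $R_r1(\infty)=1/(r+1)$.

In general we therefore define
$$
D(\mathcal G)=C_b\cap R_r(C_b),\qquad \mathcal GR_rg=rR_rg-g.
$$
By (3), this does not depend on $r$.

This agrees with the definition in [17] whenever $R_r(C_b)$ is independent of $r$, as that definition presupposes. To see this, suppose $f=R_rg=R_qg'$ with $g,g'\in C_b$ and $q\ne r$. By (3), the function $v=g-g'+(q-r)f$ satisfies $R_\lambda v=0$ for all $\lambda>0$. Also $\lambda R_\lambda v\to v$ pointwise as $\lambda\to\infty$, by right-continuity for $g,g'$ and by (3) for $f$. So $v=0$, and $f$ is continuous.

**Theorem 2.** *For any extension, let $B$ be the set of endpoints in $I$ that are regular for themselves. Then*
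$$
D(\mathcal G)=\{f\in\mathbb D:\ \Phi_z(f)=0\text{ for all }z\in B\},\qquad \mathcal Gf=\mathcal Lf\text{ on }I .
$$
*If every point of $B$ is accessible, then $R_r(C_b)\subset C_b$, so $D(\mathcal G)=R_r(C_b)$.*

*Proof.* Let $z\in I\setminus B$ be an endpoint. Blumenthal's zero–one law and right-continuity give $P_z(T>0)=1$. For $f\in\mathbb D$, the Markov property and Lemma 1(b) give
$$
E_zM_T=E_zM_{t\wedge T}\longrightarrow f(z)\qquad(t\downarrow0).
$$
So (9) holds at $x=z$ too, and $E_z[e^{-rT}]<1$. At each point of $B$, the corresponding equation in (10) holds.

Suppose $f\in\mathbb D$ satisfies the boundary conditions, and let $H$ be the maximum of $|h|$ over the endpoints in $I$. These equations give $H\le\rho H$ for some $\rho<1$. So $H=0$, and (9) gives $h\equiv0$. Thus $f\in D(\mathcal G)$.

Conversely, let $f=Rg$ with $f,g\in C_b$. Lemma 1(a) gives $f\in\mathbb D$, $\mathcal Gf=\mathcal Lf$ and $h\equiv0$. The boundary conditions follow from (10).

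Finally, for $g\in C_b$, Lemma 1(a) shows that $Rg$ is continuous on $(a,b)$ and at accessible endpoints. It is continuous at endpoints in $I\setminus B$ by (P) and (5). ∎

Only an entrance boundary can fail to be regular for itself (Appendix, part (i)). So Theorem 2 covers all the cases of [17, Theorems 2.7, 2.9 and 2.10].

Apart from the definition of the domain, there is one difference. Theorems 2.9 and 2.10 of [17] state the condition at $a$ as $\Phi_a(f)=p_4(\{b\})f(b)$. This agrees with ours when $p_4(\{b\})=0$. Otherwise it counts the jumps to $b$ twice, since they are already included in $\Phi_a$.

For an example, take $I=[0,1]$ and let $1-X$ move as a three-dimensional Bessel process, so that $b=1$ is an entrance boundary. On reaching $0$, let $X$ wait for a unit exponential time and then jump to $1$. Then $p_1=p_2=0$, $p_3=1$ and $p_4=\delta_1$. The process is conservative, so the constant function $1$ belongs to $D(\mathcal G)$. But $\Phi_a(1)=0\ne p_4(\{b\})$.

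## Appendix. The coefficients are well defined

We verify the classical facts used to state the theorems.

**(i) If $a$ is not regular for itself, it is an entrance boundary.**

By the zero–one law and (P), there are $d\in(a,b)$ and $t<\infty$ with $\varepsilon:=P_a(T_d<t\wedge T)>0$. A path in this event passes through every $x\in(a,d)$ before reaching $d$. The strong Markov property therefore gives
$$
P_x(T_d<t\wedge T)\ge\varepsilon,\qquad a<x<d.
$$
If $s(a)$ were finite, (1) would give $P_x(T_d<T)=s(a,x)/s(a,d)$, which tends to $0$ as $x\downarrow a$. Hence $s(a)=-\infty$, and $a$ is inaccessible.

For $a<c<x<d$, the Markov property also gives $P_x(\tau>jt)\le(1-\varepsilon)^j$ for $j\ge0$. So $E_x\tau\le t/\varepsilon$. In (1) with $k=1$, let $c\downarrow a$ and then $x\downarrow a$. Fatou's lemma yields $\int_a^d s(y,d)\,dm(y)\le t/\varepsilon$, so $a$ is enterable.

**(ii) If $a$ is regular for itself, then (2) holds with a finite constant $p_2$. Unless $a$ is a regular boundary, it holds with $p_2=0$.**

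Suppose first that $a$ is inaccessible. By Feller's test [11, Chapter 4], the diffusion does not reach an inaccessible endpoint in finite time. So $Y$ does not visit $a$ after the time $\sigma=\inf\{t:Y_t\ne a\}$. Since $a$ is regular for itself, the strong Markov property at $\sigma$ rules out $\{\sigma<\infty,\ Y_\sigma=a\}$. Thus $\nu=0$, and we take $p_2=0$.

Now let $a$ be accessible, and let $a<x<y<b$. An excursion that starts at $a$ and reaches $y$ passes through $x$ first. By (E2) and (1),
$$
\nu(T_y<T_a)=\nu(T_x<T_a)\,\frac{s(a,x)}{s(a,y)} .
$$
These quantities are finite, because
$$
\nu(T_x<T_a)\,E_x[1-e^{-rT}]\le n[1-e^{-rT_a}]<\infty .
$$
The last bound was derived in Lemma 2 from (E1) alone. This proves (2), which is the only property of $p_2$ used in Lemma 2.

Finally, suppose $p_2>0$. Choose a continuous $\varphi\ge0$ equal to $1$ near $a$ and to $0$ near $b$, and put
$$
f(x)=\int_a^xds(z)\int_z^b\varphi\,dm.
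$$
Accessibility gives $f\in\mathbb D$, with $\mathcal Lf=-\varphi$. By Lemma 2, $D_sf(a)=\int_a^b\varphi\,dm$ is finite. So $m(a)$ and $s(a)$ are both finite, and $a$ is a regular boundary.

**(iii) The derivative at an enterable endpoint.**

If $a$ is enterable, then $m(a)$ is finite. For $f\in\mathbb D$ the function $\mathcal Lf$ is bounded, so $D_sf(x)$ has a finite limit as $x\downarrow a$.

At a regular boundary this limit equals the limit of the difference quotient, so the two usual meanings of $D_sf(a)$ agree. At an entrance boundary $s(a)=-\infty$, so boundedness of $f$ forces the limit to be $0$. This recovers [17, Remark 2.8].
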